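# Parabolic boundary-value problems in the extended Sobolev and Besov scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a general initial-boundary-value problem for a Petrovskii parabolic system in anisotropic Besov spaces whose smoothness is an arbitrary O-regularly varying function $\alpha$. Generalized Sobolev spaces are a special case. The problem induces an isomorphism onto an explicitly described data space whenever the lower Matuszewska index of $\alpha$ exceeds a number $s_*$, which cannot be lowered for any problem. The index interval of $\alpha$ may contain any number of the points at which new compatibility conditions appear. The range is closed in the natural product space exactly when the interval contains none of them.

## Introduction

This paper concerns the well-posedness of parabolic problems in spaces whose smoothness is given by a function. The classical theory, due to Agranovich and Vishik [1], Solonnikov [19], Lions and Magenes [12], Eidelman and Zhitarashu [6] and others, works with numerical smoothness. Its main theorems identify the operator of the problem as an isomorphism between a space of solutions and a space of compatible data.

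Function parameters were brought into the theory of differential equations by Hörmander [10]. For elliptic problems they may be arbitrary O-regularly varying functions; see [17] and [3]. The resulting extended Sobolev scale is a natural limit for Hilbert space methods, since it consists of all Hilbert interpolation spaces between Sobolev spaces [18].

For parabolic problems less is known. Los, Mikhailets and Murach proved the isomorphism theorem for one equation in [14] and [15, Theorem 3.4], and recently for Petrovskii systems in [16, Theorem 5.1]. These results treat Hilbert spaces of smoothness $\theta^s\varphi(\theta)$, with $\varphi$ slowly varying and $s$ above the classical bound. When $s$ belongs to a discrete exceptional set $E$, the data space is defined there only by interpolation. For a general function parameter there is a further difficulty. Its growth rate may oscillate across several points of $E$, and then the traces in the usual compatibility conditions need not exist.

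We remove these restrictions. We work with Petrovskii systems in the Besov spaces with exponents $1<p,q<\infty$, the Hilbert case being $p=q=2$.

- Theorem 3.1 gives the isomorphism, with an explicit range, for every O-regularly varying $\alpha$ whose lower index exceeds $s_*$.
- Theorem 3.2 determines when the range is closed in the product of the data spaces.
- Theorem 3.3 describes the exceptional spaces of [14–16] by one weighted integral for each critical compatibility condition.
- Theorem 3.4 shows that $s_*$ is exact for every problem. If the highest normal derivative occurs in the principal part of the boundary operator, the hypothesis on $\alpha$ is necessary as well as sufficient.

For example, take one equation of order $2m$ and parabolic weight $2b$, with boundary operators of orders $m_j$. In [15] the smoothness of the solution must exceed $\max\{2m,m_j+1\}$. Here it suffices that it exceed $\max\{2m-b,m_j+1/2\}$.

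Section 1 is devoted to the spaces, Section 2 to zero initial data, and Section 3 to the general problem.

## 1. Spaces of generalized smoothness and their interpolation

This section introduces the spaces and collects the interpolation and trace estimates used later.

Fix integers $n\ge2$ and $b\ge1$, a number $\tau>0$, and a bounded domain $G\subset\mathbb R^n$ with $C^\infty$ boundary $\Gamma$. Put $\Omega=G\times(0,\tau)$ and $S=\Gamma\times(0,\tau)$. Near $\Gamma$ we write $x=x'+x_n\mathbf n(x')$, where $x'\in\Gamma$ and $\mathbf n$ is the inward unit normal. In the order of a differential operator, $\partial_t$ has weight $2b$.

The exponents $p,q\in(1,\infty)$ are fixed, and $p',q'$ are their conjugates. The letters $\mu,\nu$ denote nonnegative integers. Constants implied by $\lesssim$ and $\asymp$ depend neither on these integers nor on the functions estimated.

### 1.1. Function parameters

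The class $\mathrm{OR}$ consists of the Borel functions $\alpha:[1,\infty)\to(0,\infty)$ such that $\alpha(\lambda\theta)\asymp\alpha(\theta)$ uniformly in $\theta\ge1$ and $\lambda\in[1,2]$. The Matuszewska indices of $\alpha$ are the finite numbers [5, Chapter 2]
$$
\underline\sigma=\sup\{s:\alpha(\lambda\theta)\gtrsim\lambda^s\alpha(\theta)\text{ for }\lambda,\theta\ge1\},\qquad
\overline\sigma=\inf\{s:\alpha(\lambda\theta)\lesssim\lambda^s\alpha(\theta)\text{ for }\lambda,\theta\ge1\}.
$$
Let $\mathcal M$ be the class of slowly varying functions in $\mathrm{OR}$. If $\alpha(\theta)=\theta^s\varphi(\theta)$ with $\varphi\in\mathcal M$, then $\underline\sigma=\overline\sigma=s$.

**Lemma 1.1.** *Let $\alpha\in\mathrm{OR}$, $e\in\mathbb R$ and $\beta_\nu=2^{-\nu e}\alpha(2^\nu)$.*

(i) *If $\sum_{\mu=\nu}^{\nu'}\beta_\mu^q\lesssim\beta_\nu^q+\beta_{\nu'}^q$ for all $\nu\le\nu'$, then $e\notin[\underline\sigma,\overline\sigma]$.*

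(ii) *If $\sum_{\mu\ge\nu}\beta_\mu^{-q'}\lesssim\beta_\nu^{-q'}$ for all large $\nu$, then $e<\underline\sigma$.*

*Proof.* (i) For $0\le d\le\nu$ put $\Sigma_d=\sum_{|\mu-\nu|\le d}\beta_\mu^q$. The hypothesis gives $\Sigma_d\le C(\Sigma_d-\Sigma_{d-1})$, so $\Sigma_d$ grows geometrically in $d$, uniformly in $\nu$. Hence there is a $d$ such that
$$\max\{\beta_{\nu-d},\beta_{\nu+d}\}\ge2\beta_\nu\quad\text{for all }\nu\ge d.$$
Put $z_i=\beta_{id}$. If $z_{i+1}\ge2z_i$ for some $i$, the same inequality is forced for all larger $i$, and $\underline\sigma>e$. Otherwise $z_{i-1}\ge2z_i$ for all $i\ge1$, and $\overline\sigma<e$.

(ii) The tails $t_\nu=\sum_{\mu\ge\nu}\beta_\mu^{-q'}$ satisfy $t_\nu\le C(t_\nu-t_{\nu+1})$. Thus $\beta_\mu^{-q'}\le t_\mu\lesssim(1-1/C)^{\mu-\nu}\beta_\nu^{-q'}$ for $\mu\ge\nu$. ∎

### 1.2. Generalized Besov spaces

Choose $\phi\in C_0^\infty$ equal to $1$ near the origin. Let $\Pi_\nu$ be the Fourier multiplier with symbol $\phi(2^{-\nu}\xi,2^{-2b\nu}\eta)$, where $\xi,\eta$ are dual to $x,t$. For functions of $x$ alone we omit $\eta$. Put $\Delta_0=\Pi_0$ and $\Delta_\nu=\Pi_\nu-\Pi_{\nu-1}$.

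On a Euclidean space, $\mathcal B^{s;\alpha}$ is the space of tempered distributions with finite norm
$$
\big\|\big(2^{\nu s}\alpha(2^\nu)\|\Delta_\nu w\|_{L_p}\big)_\nu\big\|_{\ell_q}.
$$
On $\Gamma$ and $\Gamma\times\mathbb R$ it is defined by charts on $\Gamma$. On $\Omega$, $S$ and $G$ it is defined by restriction. We omit $\alpha$ if $\alpha\equiv1$. For $p=q=2$ and $\varphi\in\mathcal M$, the spaces $\mathcal B^{s;\varphi}$ are the spaces $H^{s,s/(2b);\varphi}$ and $H^{s;\varphi}$ of [15].

Let $\mathcal B^s_+(\Omega)$ consist of the restrictions to $G\times(-\infty,\tau)$ of those elements of $\mathcal B^s(\mathbb R^{n+1})$ that are supported in $t\ge0$. It carries the quotient norm. The space $\mathcal B_+^s(S)$ is defined in the same way.

We write $C^\infty_+$ for the smooth functions vanishing to infinite order at $t=0$. For $s\in\{0,2b,4b,\dots\}$ we write $W_p^s$ for the Sobolev space of functions whose derivatives of order at most $s$ lie in $L_p$. Finally, $[w]_a=\partial_t^aw|_{t=0}$.

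The following facts about numerical smoothness are standard; see [2, Chapters VII and VIII], [8] and [20, Chapter 5].

**Proposition 1.1.** *Let $V\in\{\Omega,S,G,\Gamma\}$. Statements about $\mathcal B_+^s$ refer to $\Omega$ and $S$.*

(a) *Smooth functions are dense in $\mathcal B^s(V)$, and $C_+^\infty$ is dense in $\mathcal B_+^s(V)$. In both scales, a differential operator of order $d$ with smooth coefficients is bounded from index $s$ to index $s-d$. Smooth changes of the spatial variables preserve the spaces.*

(b) *Restriction from $\Omega$ to $S$, or from $G$ to $\Gamma$, is bounded from index $s$ to index $s-1/p$. The trace $[\,\cdot\,]_a$ from $\Omega$ to $G$, or from $S$ to $\Gamma$, is bounded from index $s$ to index $s-2ba-2b/p$. In each case the resulting index is assumed positive.*

(c) *For each bounded interval of indices there is a linear operator $\mathcal E$ from distributions on $V$ to finite tuples of distributions on a Euclidean space, given by extension and, for $S$ and $\Gamma$, passage to charts. It has a left inverse $\mathcal R$, given by restriction and gluing. Both are bounded in $L_p$ and in $\mathcal B^s$ for $s$ in the interval. The same holds for $\mathcal B^s_+$, with supports in $t\ge0$ preserved.*

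(d) *Let $s>-2b/p'$ and $s\notin2b/p+2b\mathbb Z$. Then restriction to $t>0$ is an isomorphism of $\mathcal B_+^s(V)$ onto the subspace of $\mathcal B^s(V)$ on which $[w]_a=0$ whenever $2ba+2b/p<s$. The same holds for $W_p^s$.*

(e) *Real interpolation with parameters $(\vartheta,q)$ between two Besov or Sobolev spaces with the same $p$ and indices $s_0\ne s_1$ gives $\mathcal B^{(1-\vartheta)s_0+\vartheta s_1}$. Complex interpolation of Besov spaces is linear in $(s,1/p)$. The same holds for the spaces supported in $t\ge0$.*

We always take the interval in (c) large enough for the indices in use. Define the smoothing operators
$$M_\nu=\mathcal R\,\Pi_\nu\,\mathcal E .$$

### 1.3. Interpolation with function parameter

Let $s_0<s_1$, and let $Y^{s_1}\hookrightarrow Y^{s_0}$ be Banach spaces with norms $\|\cdot\|_{s_i}$. We normalize Peetre's functionals as follows:
$$
K_\nu(w;Y)=\inf_{w=w_0+w_1}\big(2^{-\nu s_0}\|w_0\|_{s_0}+2^{-\nu s_1}\|w_1\|_{s_1}\big),\qquad
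J_\nu(w)=2^{-\nu s_0}\|w\|_{s_0}+2^{-\nu s_1}\|w\|_{s_1}.
$$
Suppose that $s_0<\underline\sigma$ and $\overline\sigma<s_1$. Then, for some $\varepsilon>0$,
$$\alpha(2^\nu)K_\nu(w;Y)\le\alpha(2^\nu)\min_i2^{(\mu-\nu)s_i}J_\mu(w)\lesssim2^{-\varepsilon|\mu-\nu|}\alpha(2^\mu)J_\mu(w).$$
Young's inequality therefore gives
$$
\Big\|\Big(\alpha(2^\nu)K_\nu\Big(\sum_\mu w_\mu;Y\Big)\Big)_\nu\Big\|_{\ell_q}\lesssim\big\|\big(\alpha(2^\mu)J_\mu(w_\mu)\big)_\mu\big\|_{\ell_q}.\tag{1.1}
$$

**Lemma 1.2.** *Let $Y^s=\mathcal B^{s+d}(V)$ and $Y^\alpha=\mathcal B^{d;\alpha}(V)$ with $d\in\mathbb R$, or take finite direct sums of such spaces. Then*
$$J_\nu(M_\nu w-w_1)\lesssim2^{-\nu s_0}\|w_0\|_{s_0}+2^{-\nu s_1}\|w_1\|_{s_1}\quad\text{if }w=w_0+w_1,\tag{1.2}$$
$$2^{-\nu s_0}\|w-M_\nu w\|_{s_0}+2^{-\nu s_1}\|M_\nu w\|_{s_1}\lesssim K_\nu(w;Y),\tag{1.3}$$
$$2^{-\nu s}\|w\|_s\lesssim J_\nu(w)\quad\text{if }s_0\le s\le s_1.\tag{1.4}$$
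*If $s_0<\underline\sigma$ and $\overline\sigma<s_1$, then $Y^\alpha\subset Y^{s_0}$, and for $w\in Y^{s_0}$*
$$\|w\|_{Y^\alpha}\asymp\big\|\big(\alpha(2^\nu)K_\nu(w;Y)\big)_\nu\big\|_{\ell_q}.\tag{1.5}$$

*Proof.* On a Euclidean space, the definition of the norms gives (1.4) and
$$J_\nu(\Pi_\nu w)\lesssim2^{-\nu s_0}\|w\|_{s_0},\qquad J_\nu(w-\Pi_\nu w)\lesssim2^{-\nu s_1}\|w\|_{s_1}.$$
Proposition 1.1(c) transfers these estimates to $V$. Since $M_\nu w-w_1=M_\nu w_0-(w_1-M_\nu w_1)$, we obtain (1.2), which implies (1.3).

On a Euclidean space we also have
$$2^{\nu d}\|\Delta_\nu w\|_{L_p}\lesssim K_\nu(w;Y),\qquad J_\nu(\Delta_\nu w)\lesssim2^{\nu d}\|\Delta_\nu w\|_{L_p}.$$
Together with (1.1), this proves (1.5) there. Consequently, operators bounded at both indices, such as $\mathcal{ER}$, are bounded in $Y^\alpha$. Hence on $V$ we have $\|w\|_{Y^\alpha}\asymp\|\mathcal Ew\|_{Y^\alpha}$ and $K_\nu(w)\asymp K_\nu(\mathcal Ew)$, and (1.5) follows. ∎

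Since $q<\infty$, we have $M_\nu w\to w$ in $Y^\alpha$. Thus smooth functions are dense in $Y^\alpha$.

### 1.4. The Cauchy data operator

**Lemma 1.3.** *Let $w$ be given on $S$ and $\kappa=2b/p$, or let $w$ be given on $G$ and $\kappa=1/p$. Denote by $\gamma w$ its trace on $\Gamma$. If $\sigma_0<\kappa<\sigma_1$, then*
$$2^{-\nu\kappa}\|\gamma w\|_{L_p(\Gamma)}\lesssim2^{-\nu\sigma_0}\|w\|_{\mathcal B^{\sigma_0}}+2^{-\nu\sigma_1}\|w\|_{\mathcal B^{\sigma_1}}.$$

*Proof.* Extend $w$ and pass to local coordinates in which $\Gamma$ is flat. Nikol'skii's inequality gives $\|\gamma\Delta_\mu w\|_{L_p}\lesssim2^{\mu\kappa}\|\Delta_\mu w\|_{L_p}$. Sum these bounds, using the index $\sigma_0$ for $\mu\le\nu$ and $\sigma_1$ for $\mu>\nu$. ∎

**Lemma 1.4.** *Let $(V,V_0)$ be $(S,\Gamma)$ or $(\Omega,G)$. Fix an integer $c^*$ and a bounded interval of values of $\sigma$. There are linear operators $T_{c,\nu}$, $0\le c\le c^*$, from functions on $V_0$ to functions on $V$, such that*
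$$
\|T_{c,\nu}w\|_{\mathcal B^{\sigma+2bc+2b/p}(V)}\lesssim
\begin{cases}2^{\nu\sigma}\|w\|_{L_p},&\sigma<0,\\ 2^{\nu\sigma}\|w\|_{L_p}+\|w\|_{\mathcal B^\sigma(V_0)},&\sigma>0.\end{cases}
$$
*Moreover, $[T_{c,\nu}w]_a=\delta_{a,c}w$ if $a\le c^*$, $w\in\mathcal B^\sigma(V_0)$ and $\sigma>\max\{0,2b(a-c)\}$.*

*Proof.* Choose $\chi_c$ with $\widehat{\chi_c}\in C_0^\infty(1,2)$ and $\chi_c^{(a)}(0)=\delta_{a,c}$ for $a\le c^*$. These are finitely many independent moment conditions on $\widehat{\chi_c}$. On a Euclidean space put
$$T_{c,\nu}w=\sum_{\mu\ge\nu}2^{-2bc\mu}\chi_c(2^{2b\mu}t)\,w_\mu(x),\qquad w_\nu=\Pi_\nu w,\quad w_\mu=\Delta_\mu w\ \ (\mu>\nu).$$
The $\mu$th term has its spectrum in a parabolic annulus of size $2^\mu$. Its $L_p$ norm is a constant times $2^{-\mu(2bc+2b/p)}\|w_\mu\|_{L_p}$. Hence the norm to be estimated is at most a constant times $\|(2^{\mu\sigma}\|w_\mu\|_{L_p})_{\mu\ge\nu}\|_{\ell_q}$, which gives both bounds.

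The trace identity is clear for smooth $w$ and extends by continuity. To pass to $V_0$, compose with the operators $\mathcal E$ and $\mathcal R$ of $V_0$, which do not involve $t$. ∎

## 2. The semihomogeneous parabolic problem

Here we state the problem and solve it for zero initial data, down to the smoothness at which the boundary operator ceases to be defined.

### 2.1. The problem in a cylinder

Let $N,\varkappa_1,\dots,\varkappa_N$ be positive integers, let $m=b(\varkappa_1+\dots+\varkappa_N)$, and let $l_1,\dots,l_m\in\mathbb Z$. We consider the problem
$$(Au)_i\equiv\sum_{k=1}^NA_{i,k}u_k=f_i\ \text{ in }\Omega,\qquad 1\le i\le N,\tag{2.1}$$
$$(Bu)_j\equiv\sum_{k=1}^NB_{j,k}u_k\big|_S=g_j,\qquad 1\le j\le m,\tag{2.2}$$
$$[u_k]_a=h_{k,a}\ \text{ in }G,\qquad 1\le k\le N,\quad 0\le a<\varkappa_k.\tag{2.3}$$
The differential operators $A_{i,k}$ and $B_{j,k}$ have coefficients in $C^\infty(\overline\Omega)$. Their orders are at most $2b\varkappa_k$ and $l_j+2b\varkappa_k$, respectively, and an operator of negative order is zero.

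Let $A^\circ(x,t,\xi,\lambda)$ and $B^\circ(x,t,\xi,\lambda)$ be the matrices of principal symbols for these orders, with $\lambda$ in place of $\partial_t$. We assume that the problem is parabolic, that is, satisfies the following two conditions. In both, $\operatorname{Re}\lambda\ge0$, $\xi\in\mathbb R^n$ and $|\xi|+|\lambda|\ne0$.

**Condition 2.1.** The coefficient of $\partial_t^{\varkappa_k}$ in $A_{i,k}$ is $\delta_{i,k}$, and $\det A^\circ(x,t,\xi,\lambda)\ne0$ on $\overline\Omega$.

**Condition 2.2.** Let $(x,t)\in\overline S$, and let $\xi$ be tangent to $\Gamma$ at $x$. Let $\zeta_1^+,\dots,\zeta_m^+$ be the roots of $\det A^\circ(x,t,\xi+\zeta\mathbf n,\lambda)$ with $\operatorname{Im}\zeta>0$. Then the rows of $(B^\circ\operatorname{adj}A^\circ)(x,t,\xi+\zeta\mathbf n,\lambda)$ are linearly independent modulo $\prod_j(\zeta-\zeta_j^+)$.

By homogeneity and compactness these are equivalent to the conditions in [16, 19]. The scalar problem of [15] has $N=1$ and $l_j=m_j-2m$.

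Write
$$B_{j,k}w|_S=\sum_aB_{j,k,a}(\partial_{x_n}^aw|_S),$$
where $B_{j,k,a}$ is a differential operator on $S$ of order at most $l_j+2b\varkappa_k-a$. Put
$$l=\max_jl_j,\qquad r=\max\{a-2b\varkappa_k:B_{j,k,a}\ne0\}.$$
Thus $r\le l$. We call $r$ the normal order of $B$.

### 2.2. Zero initial data

Put
$$\mathcal U_+^s=\bigoplus_k\mathcal B_+^{s+2b\varkappa_k}(\Omega),\qquad \mathcal H_+^s=\mathcal B_+^s(\Omega)^N\oplus\bigoplus_j\mathcal B_+^{s-l_j-1/p}(S).$$
The operator $L=(A,B):\mathcal U^s_+\to\mathcal H^s_+$ is bounded for $s>r+1/p$.

**Theorem 2.1.** *For every $s>r+1/p$, the operator $L:\mathcal U_+^s\to\mathcal H_+^s$ is an isomorphism.*

*Proof.* **Large $s$.** We use the following special case of Solonnikov's theorem [19, Theorem 5.4].

*Let $(2b+1)/p\notin\mathbb Z$, and let $s$ be a sufficiently large multiple of $2b$. Let $f\in W_p^s(\Omega)^N$, and let $g_j$ belong to the Besov space on $S$ of index $s-l_j-1/p$ with both exponents equal to $p$. Suppose that all existing traces $[f]_a$ and $[g_j]_a$ vanish. Then (2.1)–(2.3) with $h=0$ has a unique solution in $\bigoplus_kW_p^{s+2b\varkappa_k}(\Omega)$, and it depends continuously on $(f,g)$.*

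System (2.1) shows successively that all existing traces $[u_k]_a$ of this solution vanish. By Proposition 1.1(d),(e), real interpolation proves the theorem for these $p$ and all large $s$. In particular, $L$ is bijective on $C_+^\infty$, so the inverses for different $p$ agree. Complex interpolation in $p$ covers the finitely many remaining values of $p$.

**Descent.** Let $s>r+1/p$, and assume the theorem for all indices at least $s+1$. It suffices to deduce it for $s$. We construct an operator $R$ such that, for $\sigma\in\{s,s+1\}$, the operators
$$R:\mathcal H_+^\sigma\to\mathcal U_+^\sigma,\qquad I-LR:\mathcal H_+^\sigma\to\mathcal H_+^{\sigma+1}\tag{2.4}$$
are bounded.

Let $P=1+\partial_t+(-\nabla_x^2)^b$. On $\mathbb R^{n+1}$ its inverse raises the index by $2b$ and preserves supports in $t\ge0$. Let $f'$ be the restriction of $P^{-1}\mathcal Ef$, so that $Pf'=f$. Put
$$w=L^{-1}(f',0)\in\mathcal U_+^{\sigma+2b},\qquad R_1f=Pw.$$
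Then $AR_1f-f=(AP-PA)w$. Since $P$ is scalar, this commutator has order at most $2b\varkappa_k+2b-1$ in $w_k$. Hence $AR_1f-f\in\mathcal B_+^{\sigma+1}(\Omega)^N$.

For the boundary data, take a partition of unity $\{\chi_i\}$ on $\Gamma$ subordinate to charts. Choose cutoffs $\psi_i,\psi_i'$ in these charts with $\psi_i=1$ on $\operatorname{supp}\chi_i$ and $\psi_i'=1$ near $\operatorname{supp}\psi_i$. Let $P'$ be the analogue of $P$ in the local variables $(x',t)$. Put
$$P_i=\psi(x_n)\psi_i(x')P',\qquad g^{(i)}=\psi_i'(P')^{-1}(\chi_ig).$$
Here $\psi$ is a cutoff equal to $1$ near $0$, and $g$ is first extended beyond $t=\tau$. The operators $P_i$ are tangential, commute with $\partial_{x_n}$ near $S$, and satisfy $\sum_iP_ig^{(i)}=g$. Put
$$w^{(i)}=L^{-1}(0,g^{(i)})\in\mathcal U_+^{\sigma+2b},\qquad R_2g=\sum_iP_iw^{(i)}.$$
Then
$$AR_2g=\sum_i(AP_i-P_iA)w^{(i)},$$
$$(BR_2g)_j-g_j=\sum_{i,k,a}(B_{j,k,a}P_i-P_iB_{j,k,a})(\partial_{x_n}^aw_k^{(i)}|_S).$$
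Again each commutator gains one order. So $LR_2g-(0,g)\in\mathcal H_+^{\sigma+1}$.

The operator $R(f,g)=R_1f+R_2(g-BR_1f)$ now satisfies (2.4). For $F\in\mathcal H_+^{s+1}$ we have
$$L^{-1}F=RF+L^{-1}(F-LRF),$$
whence $\|L^{-1}F\|_{\mathcal U_+^s}\lesssim\|F\|_{\mathcal H_+^s}$. Since $\mathcal H_+^{s+1}$ and $\mathcal U_+^{s+1}$ are dense in $\mathcal H_+^s$ and $\mathcal U_+^s$, the operator $L$ is an isomorphism at the index $s$. ∎

## 3. The nonhomogeneous parabolic problem

This section contains the main theorem. We then examine the exceptional values of smoothness and the exactness of the hypothesis.

### 3.1. The isomorphism theorem

For smooth $u$, let $\Lambda u=(f,g,h)$ be the data in (2.1)–(2.3). Put
$$\mathcal U^\alpha=\bigoplus_k\mathcal B^{2b\varkappa_k;\alpha}(\Omega),$$
$$\mathcal H^\alpha=\mathcal B^{0;\alpha}(\Omega)^N\oplus\bigoplus_j\mathcal B^{-l_j-1/p;\alpha}(S)\oplus\bigoplus_k\bigoplus_{a<\varkappa_k}\mathcal B^{2b(\varkappa_k-a)-2b/p;\alpha}(G).$$
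A numerical superscript $s$ stands for $\alpha(\theta)=\theta^s$, and $\|F\|_s$ denotes the norm in $\mathcal H^s$. The operator $\Lambda:\mathcal U^s\to\mathcal H^s$ is bounded for $s>\max\{-2b/p',r+1/p\}$.

We now write down the compatibility conditions. For smooth $u$ and $c\ge0$, Leibniz's rule gives
$$[(Au)_i]_c=[u_i]_{\varkappa_i+c}+\sum_k\sum_{a<\varkappa_k+c}A_{i,k}^{c,a}[u_k]_a,\qquad [(Bu)_j]_c=\sum_{k,a}B_{j,k}^{c,a}[u_k]_a\Big|_\Gamma.$$
Here $A_{i,k}^{c,a}$ and $B_{j,k}^{c,a}$ are differential operators on $\overline G$ of orders at most $2b(\varkappa_k+c-a)$ and $l_j+2b(\varkappa_k+c-a)$.

For $F=(f,g,h)$ define recursively
$$v_{k,a}=h_{k,a}\quad(a<\varkappa_k),\qquad v_{i,\varkappa_i+c}=[f_i]_c-\sum_k\sum_{a<\varkappa_k+c}A_{i,k}^{c,a}v_{k,a}.\tag{3.1}$$
Then put
$$\Phi_{j,c}F=\sum_{k,a}B_{j,k}^{c,a}v_{k,a},\qquad \mathcal D_{j,c}F=[g_j]_c-(\Phi_{j,c}F)|_\Gamma,$$
$$e_{j,c}=l_j+2bc+\frac{2b+1}p,\qquad E=\{e_{j,c}:1\le j\le m,\ c\ge0\}.$$
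By induction, $F\mapsto v_{k,a}$ is bounded from $\mathcal H^s$ to $\mathcal B^{s+2b(\varkappa_k-a)-2b/p}(G)$ if $a<\varkappa_k$ or the last index is positive. Hence the following operators are bounded:
$$\Phi_{j,c}:\mathcal H^s\to\mathcal B^{s-e_{j,c}+1/p}(G)\quad\text{for }s>e_{j,c}-1/p,\tag{3.2}$$
$$\mathcal D_{j,c}:\mathcal H^s\to\mathcal B^{s-e_{j,c}}(\Gamma)\quad\text{for }s>e_{j,c}.\tag{3.3}$$
The classical compatibility conditions read $\mathcal D_{j,c}F=0$. The smoothed data $M_\nu F$, defined componentwise, admit all the operators $\mathcal D_{j,c}$.

For $\alpha\in\mathrm{OR}$, let $\mathcal Q^\alpha$ consist of all $F\in\mathcal H^\alpha$ such that
$$\mathcal D_{j,c}F=0\quad\text{if }e_{j,c}<\underline\sigma,\tag{3.4}$$
$$\mathcal I_{j,c}(F):=\Big(\sum_\nu\big(2^{-\nu e_{j,c}}\alpha(2^\nu)\,\|\mathcal D_{j,c}M_\nu F\|_{L_p(\Gamma)}\big)^q\Big)^{1/q}<\infty\quad\text{if }\underline\sigma\le e_{j,c}\le\overline\sigma.\tag{3.5}$$
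Its norm is $(\|F\|_{\mathcal H^\alpha}^q+\sum\mathcal I_{j,c}(F)^q)^{1/q}$, the sum being over the pairs in (3.5). Formula (3.8) below shows that $\mathcal Q^\alpha$ is complete and does not depend on the choice of $M_\nu$. For $s\notin E$, the space $\mathcal Q^s$ is the usual closed subspace of compatible data.

Finally, put
$$s_*=\max\Big\{-\frac{2b}{p'},\ \ r+\frac1p,\ \ l+\frac1p-\frac{2b}{p'}\Big\}.\tag{3.6}$$

**Theorem 3.1.** *For every $\alpha\in\mathrm{OR}$ with $\underline\sigma>s_*$, the mapping $\Lambda$ extends uniquely by continuity to an isomorphism*
$$\Lambda:\mathcal U^\alpha\leftrightarrow\mathcal Q^\alpha.$$

The theorems in [14–16] concern $p=q=2$ and $\alpha(\theta)=\theta^s\varphi(\theta)$, with $\varphi\in\mathcal M$ and $s>\max\{0,l+1\}$. For $p=2$ we have $s_*\le\max\{-b,l+1/2\}$, so Theorem 3.1 contains them. Their data space equals $\mathcal Q^\alpha$, since both are the range of $\Lambda$.

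We first prove two lemmas.

**Lemma 3.1.** *Let $s>s_*$ and $s\notin E\cup(2b/p+2b\mathbb Z)$. Then $\Lambda:\mathcal U^s\to\mathcal Q^s$ is an isomorphism.*

*Proof.* By (3.6) and the choice of $s$, Proposition 1.1(d) applies to every component of $u$, $f$ and $g$.

Let $u\in\mathcal U^s$. By density, $\Lambda u\in\mathcal Q^s$, and the functions $v_{k,a}$ computed from $\Lambda u$ equal $[u_k]_a$ whenever these traces exist. If $\Lambda u=0$, all these traces vanish. Then $u\in\mathcal U_+^s$ and $Lu=0$ in $\mathcal H_+^s$, by Proposition 1.1(d). Theorem 2.1 gives $u=0$.

Now let $F\in\mathcal Q^s$. Define $w\in\mathcal U^s$ by $w_k=\sum_aT_{a,0}v_{k,a}$, summing over those $a$ for which $s+2b(\varkappa_k-a)>2b/p$. For
$$F'=F-\Lambda w=(f',g',h')\in\mathcal Q^s,$$
all the corresponding functions $v_{k,a}$ vanish. By (3.1), $h'=0$ and all existing traces $[f']_c$ are zero. Since $\Phi_{j,c}F'=0$ for $e_{j,c}<s$, the compatibility conditions show that all existing traces $[g_j']_c$ are zero as well.

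Thus $(f',g')\in\mathcal H_+^s$, and $u=w+L^{-1}(f',g')$ solves $\Lambda u=F$. Banach's theorem completes the proof. ∎

**Lemma 3.2.** *Let $s_0<s_1$ be real numbers outside $E$. Then, for $F\in\mathcal Q^{s_0}$,*
$$K_\nu(F;\mathcal Q)\asymp K_\nu(F;\mathcal H)+\sum_{s_0<e_{j,c}<s_1}2^{-\nu e_{j,c}}\|\mathcal D_{j,c}M_\nu F\|_{L_p(\Gamma)}.$$

*Proof.* We first show that
$$2^{-\nu e_{j,c}}\|\mathcal D_{j,c}H\|_{L_p(\Gamma)}\lesssim J_\nu(H)\quad\text{if }H\in\mathcal H^{s_1},\ \ s_0<e_{j,c}<s_1.\tag{3.7}$$
For the boundary component of $H$, apply Lemma 1.3 to $\partial_t^cg_j$. For $\Phi_{j,c}H$, apply that lemma and (3.2) with the indices $s_0'=\max\{s_0,e_{j,c}-1/(2p)\}$ and $s_1$. Then use (1.4) with $s=s_0'$. This proves (3.7).

Let $F=F_0+F_1$ with $F_i\in\mathcal Q^{s_i}$. Then $\mathcal D_{j,c}M_\nu F=\mathcal D_{j,c}(M_\nu F-F_1)$. By (3.7) and (1.2), each term of the sum in the lemma is $\lesssim K_\nu(F;\mathcal Q)$. Clearly $K_\nu(F;\mathcal H)\le K_\nu(F;\mathcal Q)$.

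For the reverse inequality, put $H=M_\nu F$. For $e_{j,c}<s_1$ put $d_{j,c}=\mathcal D_{j,c}H$. Let $Z_{j,c}$ be the data vector whose only nonzero component is
$$g_j=\begin{cases}T_{c,0}\,d_{j,c},&e_{j,c}<s_0,\\ T_{c,\nu}\,d_{j,c},&s_0<e_{j,c}<s_1.\end{cases}$$
The operators $\Phi_{j,c}$ do not involve $g$. Hence $\widetilde H=H-\sum Z_{j,c}$ belongs to $\mathcal Q^{s_1}$, provided $c^*$ in Lemma 1.4 is large enough.

If $e_{j,c}<s_0$, then $d_{j,c}=\mathcal D_{j,c}(H-F)$. Lemma 1.4 and (3.3) give
$$\|Z_{j,c}\|_{s_0}\lesssim\|H-F\|_{s_0},\qquad\|Z_{j,c}\|_{s_1}\lesssim\|H\|_{s_1}.$$
If $s_0<e_{j,c}<s_1$, we apply Lemma 1.4 with $\sigma=s_i-e_{j,c}$ and obtain
$$J_\nu(Z_{j,c})\lesssim2^{-\nu e_{j,c}}\|d_{j,c}\|_{L_p}+2^{-\nu s_1}\|H\|_{s_1}.$$
The decomposition $F=(F-\widetilde H)+\widetilde H$ and (1.3) now give the required bound for $K_\nu(F;\mathcal Q)$. ∎

Given any $\alpha\in\mathrm{OR}$, from now on we choose $s_0<\underline\sigma$ and $s_1>\overline\sigma$ outside $E\cup(2b/p+2b\mathbb Z)$, so close to the indices that
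$$E\cap[s_0,s_1]=E\cap[\underline\sigma,\overline\sigma].$$
Then $\mathcal Q^\alpha\subset\mathcal Q^{s_0}$. By Lemma 3.2 and (1.5),
$$\|F\|_{\mathcal Q^\alpha}\asymp\big\|\big(\alpha(2^\nu)K_\nu(F;\mathcal Q)\big)_\nu\big\|_{\ell_q}\quad\text{for }F\in\mathcal Q^{s_0},\tag{3.8}$$
both sides being finite simultaneously.

*Proof of Theorem 3.1.* We may take $s_0>s_*$. By Lemma 3.1, $\Lambda$ is an isomorphism of $\mathcal U^{s_i}$ onto $\mathcal Q^{s_i}$ for $i=0,1$. Therefore
$$K_\nu(u;\mathcal U)\asymp K_\nu(\Lambda u;\mathcal Q)\quad\text{for }u\in\mathcal U^{s_0}.$$
By (1.5) and (3.8), $u\in\mathcal U^\alpha$ if and only if $\Lambda u\in\mathcal Q^\alpha$, and the two norms are equivalent. The extension is unique because smooth functions are dense in $\mathcal U^\alpha$. ∎

### 3.2. Exceptional values

The next theorem shows that conditions (3.5) can never be replaced by conditions defining a closed subspace of $\mathcal H^\alpha$.

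**Theorem 3.2.** *Let $\underline\sigma>s_*$. The range $\Lambda(\mathcal U^\alpha)$ is closed in $\mathcal H^\alpha$ if and only if $E\cap[\underline\sigma,\overline\sigma]=\varnothing$.*

*Proof.* If the intersection is empty, the range is defined by (3.4) and is closed.

Suppose that the range is closed and that $e=e_{j,c}\in[\underline\sigma,\overline\sigma]$. By Banach's theorem, $\mathcal I_{j,c}(F)\lesssim\|F\|_{\mathcal H^\alpha}$ on $\mathcal Q^\alpha$. Put $\beta_\nu=2^{-\nu e}\alpha(2^\nu)$. Let $F_\nu$ have the single nonzero component $g_j=T_{c,\nu}1$. By Lemma 1.4,
$$\|F_\nu\|_{s_i}\lesssim2^{\nu(s_i-e)},\qquad\mathcal D_{j,c}F_\nu=1,$$
and $\mathcal D_{j',c'}F_\nu=0$ for all other pairs with $e_{j',c'}<s_1$.

For $\nu\le\nu'$, the vector $F=F_\nu-F_{\nu'}$ lies in $\mathcal Q^{s_1}$. By (1.1) and (1.5), $\|F\|_{\mathcal H^\alpha}\lesssim\beta_\nu+\beta_{\nu'}$. Apply (3.7) to $M_\mu F-F_\nu$, and then (1.2). This gives
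$$\|\mathcal D_{j,c}M_\mu F-1\|_{L_p}\lesssim2^{-(\mu-\nu)(s_1-e)}+2^{-(\nu'-\mu)(e-s_0)}.$$
So there is a fixed $d$ such that $\|\mathcal D_{j,c}M_\mu F\|_{L_p}\gtrsim1$ whenever $\nu+d\le\mu\le\nu'-d$.

For the other $\mu\in[\nu,\nu']$, of which there are at most $2d$, the number $\beta_\mu$ is comparable to $\beta_\nu$ or $\beta_{\nu'}$. Hence
$$\sum_{\mu=\nu}^{\nu'}\beta_\mu^q\lesssim\beta_\nu^q+\beta_{\nu'}^q.$$
This contradicts Lemma 1.1(i). ∎

For the parameters used in [14–16], condition (3.5) can be written without smoothing operators.

**Theorem 3.3.** *Let $q=p$ and $\alpha(\theta)=\theta^s\varphi(\theta)$, where $\varphi\in\mathcal M$ and $s\in E$. Fix a sufficiently small $\varepsilon_0=2^{-\nu_0}$. For each pair with $e_{j,c}=s$, replace $\mathcal I_{j,c}(F)^p$ in the definition of $\mathcal Q^\alpha$ by*
$$\int_0^{\varepsilon_0}\varphi^p(1/\varepsilon)\int_\Gamma\big|\partial_t^cg_j(x,\varepsilon^{2b})-(\Phi_{j,c}F)(x+\varepsilon\mathbf n(x))\big|^p\,d\Gamma(x)\,\frac{d\varepsilon}\varepsilon.\tag{3.9}$$
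*This gives the same space with an equivalent norm.*

*Proof.* Take $s_0=s-\delta$ and $s_1=s+\delta$ with a small $\delta\in(0,1/p)$. Let $\Theta F(x,\varepsilon)$ be the difference inside (3.9). For $\nu\ge\nu_0$, let $\|\cdot\|_{(\nu)}$ be the $L_p$ norm on $\Gamma\times(2^{-\nu-1},2^{-\nu})$ for the measure $d\Gamma\,d\varepsilon/(\varepsilon\ln2)$. We claim that
$$\|\Theta H\|_{(\nu)}\lesssim2^{\nu\delta}\|H\|_{s_0},\qquad\|\Theta H-\mathcal D_{j,c}H\|_{(\nu)}\lesssim2^{-\nu\delta}\|H\|_{s_1}.\tag{3.10}$$

Work in local coordinates, after extension. Let $w=\partial_t^cg_j$, $z=t$, $\omega=2b$, or else let $w=\Phi_{j,c}H$, $z=x_n$, $\omega=1$. In both cases the norm of $w$ in $\mathcal B^{\omega/p\pm\delta}$ is $\lesssim\|H\|_{s\pm\delta}$. The blocks $w_\mu=\Delta_\mu w$ satisfy
$$\|w_\mu(\cdot,\varepsilon^\omega)\|_{(\nu)}\lesssim2^{\min\{\mu,\nu\}\omega/p}\|w_\mu\|_{L_p},$$
$$\|w_\mu(\cdot,z)-w_\mu(\cdot,0)\|_{L_p}\lesssim\min\{1,2^{\mu\omega}|z|\}\,2^{\mu\omega/p}\|w_\mu\|_{L_p}.$$
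These follow from the inequalities of Nikol'skii and Bernstein, except that the first one for $\mu>\nu$ follows by a change of variable. Summation over $\mu$ gives (3.10).

Apply the first estimate in (3.10) to $F-M_\nu F$ and the second to $M_\nu F$. By (1.3),
$$\big|\,\|\Theta F\|_{(\nu)}-\|\mathcal D_{j,c}M_\nu F\|_{L_p}\big|\lesssim2^{\nu s}K_\nu(F;\mathcal H).$$
Multiply by $\varphi(2^\nu)$, take the $\ell_p$ norm, and use (1.5). The finitely many terms of (3.5) with $\nu<\nu_0$ are $\lesssim\|F\|_{s_0}$. ∎

For example, consider the Dirichlet problem for the heat equation with $p=q=2$. Theorem 3.1 covers solutions in $H^{\sigma,\sigma/2;\varphi}(\Omega)$ for all $\sigma>1$. At $\sigma=3/2$ the only compatibility condition is
$$\int_0^{\varepsilon_0}\varphi^2(1/\varepsilon)\,\|g(\cdot,\varepsilon^2)-h(\cdot+\varepsilon\mathbf n)\|_{L_2(\Gamma)}^2\,\frac{d\varepsilon}\varepsilon<\infty.$$

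### 3.3. Exactness of the lower bound

We say that *the normal order is attained in the principal part* if some $B_{j,k,a}$ with $a=r+2b\varkappa_k$ has order exactly $l_j-r$. This holds whenever $r=l$, in particular for Dirichlet, Neumann and oblique derivative conditions.

**Theorem 3.4.** *Suppose that $\Lambda$ extends by continuity to an isomorphism $\mathcal U^\alpha\leftrightarrow\mathcal Q^\alpha$. Then $\underline\sigma>s_*$ in each of the following cases:*

(i) *$\alpha$ is a power function;*

(ii) *$\alpha\in\mathrm{OR}$ is arbitrary and the normal order is attained in the principal part.*

*Proof.* Let $e$ be one of the three numbers in (3.6), and put $\beta_\nu=2^{-\nu e}\alpha(2^\nu)$. We aim to prove, for all large $\nu$ and all finitely supported sequences $(y_\mu)_{\mu\ge\nu}$, that
$$\beta_\nu\Big|\sum_\mu y_\mu\Big|\lesssim\|(\beta_\mu y_\mu)\|_{\ell_q}.\tag{3.11}$$
By duality and Lemma 1.1(ii), this implies $e<\underline\sigma$. For a power function, (3.11) for a single $\nu$ is enough, since it gives $\sum\beta_\mu^{-q'}<\infty$.

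We use the functions $w_\nu=\psi\exp(\mathrm i2^\nu\xi\cdot x)$ in local coordinates, where $\xi\ne0$ and $0\ne\psi\in C_0^\infty$. In Step 2 we also allow a factor $\exp(\mathrm i2^{2b\nu}\eta t)$.

Let $z$ be an additional variable, either $t$ with $\omega=2b$ or $x_n$ with $\omega=1$. Let $\chi\in C_0^\infty(\mathbb R)$ have sufficiently many vanishing moments. Then, for $\sigma$ in a given bounded interval,
$$\|w_\nu\,\chi(2^{\omega\mu}z)\|_{\mathcal B^\sigma}\lesssim2^{\mu(\sigma-\omega/p)}\quad\text{for }\mu\ge\nu.\tag{3.12}$$
For $\sigma>0$ this follows by interpolating the corresponding Sobolev estimates. For other $\sigma$, write $\chi$ as a high-order derivative of a function in $C_0^\infty$. The moment conditions can be met by changing $\chi$ only on $(-\infty,-1)$.

Similarly, the norm of $w_\nu$ in the dual of $\mathcal B^\sigma$ is $\lesssim2^{-\nu\sigma}$. Here one uses Sobolev estimates and integration by parts in the direction $\xi$. If $\psi$ is supported inside $V$, then (1.5) gives
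$$2^{\nu d}\alpha(2^\nu)\Big|\int w\,\overline{w_\nu}\Big|\lesssim\|w\|_{\mathcal B^{d;\alpha}(V)}.\tag{3.13}$$

**Step 1: $e=-2b/p'$.** Let $c=\varkappa_1-1$ and $\psi\in C_0^\infty(G)$, and let $\chi(z)=z^c/c!$ near $0$. Let $u^{(\mu)}$ have the single nonzero component
$$u_1=2^{-2bc\mu}\chi(2^{2b\mu}t)\,w_\nu(x).$$
By (3.12), $\|u^{(\mu)}\|_{\mathcal U^{s_i}}\lesssim2^{\mu(s_i-e)}$. Hence, by (1.1) and (1.5), $u=\sum y_\mu u^{(\mu)}$ satisfies
$$\|u\|_{\mathcal U^\alpha}\lesssim\|(\beta_\mu y_\mu)\|_{\ell_q}.\tag{3.14}$$
The component $h_{1,c}$ of $\Lambda u$ is $(\sum y_\mu)w_\nu$, and it is measured in $\mathcal B^{-e;\alpha}(G)$. So (3.13) and the boundedness of $\Lambda$ give (3.11).

**Step 2: $e=r+1/p$.** Choose $B_{j,k,a}\ne0$ with $a=r+2b\varkappa_k$, of order $l_j-r$ in case (ii). Let $\chi(z)=z^a/a!$ near $0$, and let $\psi$ be supported in a chart inside $S$. Let $u^{(\mu)}$ have the single nonzero component
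$$u_k=2^{-a\mu}\chi(2^\mu x_n)\,w_\nu(x',t).$$
Then (3.14) holds again, and $(Bu)_j=(\sum y_\mu)B_{j,k,a}w_\nu$.

In case (ii), choose $\xi\ne0$, $\eta$ and $\psi$ so that the principal symbol of $B_{j,k,a}$ at the frequency $(\xi,\eta)$ has nonzero integral against $|\psi|^2$. Then, for large $\nu$,
$$\Big|\int(B_{j,k,a}w_\nu)\,\overline{w_\nu}\Big|\gtrsim2^{\nu(l_j-r)}.$$
Now (3.13) with $d=-l_j-1/p$ gives (3.11).

In case (i), replace $w_\nu$ by a fixed test function not annihilated by $B_{j,k,a}$. This gives (3.11) for one $\nu$.

**Step 3: $e=l+1/p-2b/p'$.** By Step 2 we may take $s_0>r+1/p$. Choose $j$ with $l_j=l$, and let $\psi=\psi(x')$ be supported in a chart on $\Gamma$. Let $\chi$ vanish near $0$ and on $[1,\infty)$, with $\int_0^1\chi=1$. Let $F_\mu$ have the single nonzero component
$$g_j=2^{2b\mu}\chi(2^{2b\mu}t)\,w_\nu(x').$$
This function vanishes near $t=0$, so $F_\mu\in\mathcal Q^{s_1}$. By (3.12), $\|F_\mu\|_{s_i}\lesssim2^{\mu(s_i-e)}$.

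By Theorem 2.1, $\sum y_\mu F_\mu=\Lambda u$ for some $u\in C_+^\infty$. The assumed isomorphism, together with (1.1) and (3.8), shows that this $u$ satisfies (3.14).

Choose $\zeta\in C_0^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. We integrate by parts on $S$. There are no boundary terms, because $u\in C_+^\infty$ and $\nu$ is large. We obtain
$$\|\psi\|_{L_2}^2\sum_\mu y_\mu=\int_S(Bu)_j\,\overline{w_\nu}\,\zeta(2^{2b\nu}t)=\sum_{k,a}2^{\nu(l+2b\varkappa_k-a)}\int_S(\partial_{x_n}^au_k)\,\psi_{k,a}\exp(-\mathrm i2^\nu\xi\cdot x').$$
Here $a\le r+2b\varkappa_k$. The functions $\psi_{k,a}$ are supported where $t\lesssim2^{-2b\nu}$. They and their $x'$-derivatives are bounded uniformly in $\nu$.

For $\sigma>0$ and every $w\in\mathcal B^\sigma(S)$,
$$\Big|\int_Sw\,\psi_{k,a}\exp(-\mathrm i2^\nu\xi\cdot x')\Big|\lesssim2^{-2b\nu/p'-\nu\sigma}\|w\|_{\mathcal B^\sigma(S)}.$$
Indeed, the corresponding estimates in $L_p$ and $W_p^\sigma$ follow from Hölder's inequality and integration by parts in $x'$, and we interpolate between them.

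Take $\sigma=s_i+2b\varkappa_k-a-1/p>0$. The last sum over $k,a$ then defines a functional of $u$ on $\mathcal U^{s_i}$ with norm $\lesssim2^{\nu(e-s_i)}$. Therefore
$$\Big|\sum_\mu y_\mu\Big|\lesssim2^{\nu e}K_\nu(u;\mathcal U)\lesssim\beta_\nu^{-1}\|u\|_{\mathcal U^\alpha}.$$
With (3.14), this proves (3.11). ∎

Thus the number $s_*$ is exact for every parabolic problem. In case (ii), the isomorphism holds if and only if $\underline\sigma>s_*$. When the normal order is attained only in lower-order terms of $B$, we do not determine which non-power parameters with $\underline\sigma\le s_*$ are admissible.

### 3.4. Bibliographical comments

For numerical smoothness above the classical bound and away from exceptional values, the Sobolev isomorphism theorem is due to Agranovich and Vishik [1], Solonnikov [19] and Zhitarashu; see [6]. The book [6] also treats all real orders, in modified spaces that differ from ours. Integral compatibility conditions at exceptional numerical values go back to Grisvard [7] and Lions and Magenes [12]. Grubb and Solonnikov [9] and Grubb [8] developed the theory for pseudodifferential parabolic problems, including exceptional values and $L_p$ spaces. Our statements for power functions overlap with these works. The limiting case of the classical bound, for second-order equations with a slowly varying parameter, was studied by Los [13].

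The correction of boundary data by a right inverse of the Cauchy data operator is the device used in [14, 15]. Lemma 1.4 is a scale-dependent version of that right inverse. Lowering the smoothness by means of commutators, as in Theorem 2.1, is a familiar method in elliptic theory.

The idea of describing an interpolated subspace by applying its constraints to smoothed elements is due to Löfström. Audiard [4] gives an account of it and extends it to infinite codimension with power parameters. One of his examples concerns the corner condition in (3.9) with $b=1$, $p=2$ and $\varphi\equiv1$. Lemma 3.2 is a formula of this type for the full system of parabolic compatibility conditions. Theorem 3.2 is analogous to the theorem of Ivanov and Kalton [11] on subspaces of codimension one, where closedness is also governed by an interval of indices. Lemma 1.1(ii) is the classical Bari–Stechkin argument.
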